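\documentclass[a4paper]{amsart}
\usepackage[left=30truemm,right=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\sS}{\mathsf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Maximal estimates for orthonormal systems]{Asymptotically sharp maximal estimates for orthonormal systems of waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

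\begin{document}

\begin{abstract}
We study the Sobolev regularity required in the maximal estimate for orthonormal systems of waves with coefficients in $\ell^\beta$. With $p=\beta'$, we prove that the critical regularity is
$\frac12+\max\{\frac{n-1}{4p},\,\frac n{2p}-\frac1{\sqrt p}+O(p^{-3/4})\}$, uniformly in the dimension $n$. Thus the exponent conjectured by Kinoshita, Ko and Shiraki is correct when $p\ge\frac{n^2}{16}+O(n^{3/2})$, and the constant $\frac1{16}$ cannot be lowered. We obtain the corresponding asymptotics in Carleson's problem for infinitely many fermions. The main tool is a broad--narrow decomposition for eigenvalues, built from von Neumann entropy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $n\ge2$ and $U_t=e^{it\sqrt{-\Delta}}$. The pointwise behaviour of the density of a system of free fermions is governed by the estimate
\begin{equation}\label{main}
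\Big\|\sup_{0<t<1}\sum_j\lambda_j|U_tf_j|^2\Big\|_{L^\beta(\mathbb B^n)}\lesssim\|\lambda\|_{\ell^\beta},
\end{equation}
where $\lambda_j\ge0$ and $(f_j)_j$ is any orthonormal system in $H^s(\R^n)$. Throughout the paper
\[
p=\beta'=\beta/(\beta-1),
\]
and $s_n(p)$ is the infimum of the $s$ for which \eqref{main} holds. We write $s^{\rm Sch}_n(p)$ for the same quantity with $e^{it\Delta}$ in place of $U_t$.

The case $\beta=1$ concerns one function. There $s_n(\infty)=\frac12$ \cite{Cow,Wal}, while $s_n^{\rm Sch}(\infty)=\frac n{2(n+1)}$ is the solution of Carleson's problem \cite{Bou,DGL,DZ}. The first fact is elementary and the second is deep. We shall see that for orthonormal systems in high dimensions the two problems have almost the same answer.

\subsection{Previous works}
Bez, Lee and Nakamura \cite{BLN} introduced these estimates for the Schr\"odinger equation on the line. Bez, Kinoshita and Shiraki \cite{BKS} treated that equation in higher dimensions for $s\ge n/4$. For the wave equation, Kinoshita, Ko and Shiraki \cite{KKS} obtained partial results for $n\le4$. They made a conjecture which, apart from endpoints, reads as follows.

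\begin{conj}\label{conj}
$s_n(p)=\max\{\frac n{2p},\ \frac12+\frac{n-1}{4p}\}$.
\end{conj}

They also proved the inequality $\ge$ \cite[Proposition 2.1]{KKS}. Ko, Lee and Shiraki \cite{KLS} confirmed the conjecture for $n=3$, for $n=2$ and $p\ge2$, and for $n\ge4$ and $p\le2$. When $n\ge4$ and $p>2$, their bound is $s_n(p)\le\frac12+\frac n{2p}-\frac1p$. Both papers rest on Hilbert--Schmidt estimates.

\subsection{Main results}
We show that the gain $1/p$ in the last bound should be $1/\sqrt p$, until the conjectured exponent is reached.

\begin{theorem}\label{t:wave}
There is an absolute constant $C$ such that, for all $n\ge2$ and $1<p<\infty$,
\[
\max\Big\{\frac{n-1}{4p},\ \frac n{2p}-\frac1{\sqrt p}-\frac1{p^{3/2}}\Big\}
\le s_n(p)-\frac12\le
\max\Big\{\frac{n-1}{4p},\ \frac n{2p}-\frac1{\sqrt p}+\frac C{p^{3/4}}\Big\}.
\]
\end{theorem}

This gives the exact critical regularity on a range of $p$ in every dimension, and that range is asymptotically the largest possible.

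\begin{corollary}\label{c:conj}
There is an absolute constant $C$ such that Conjecture~\ref{conj} is true for $p\ge\frac{n^2}{16}+Cn^{3/2}$. It is false for $4<p<\frac{(n-1)(n+3)}{16}$.
\end{corollary}

Because the constants do not depend on the dimension, the estimates descend from the cone to the paraboloid.

\begin{theorem}\label{t:sch}
There is an absolute constant $C$ such that, for all $n\ge1$ and $1<p\le(n+1)^2$,
\[
\Big|s_n^{\rm Sch}(p)-\Big(\frac12+\frac n{2p}-\frac1{\sqrt p}\Big)\Big|\le\frac C{p^{3/4}}.
\]
\end{theorem}

At $p=(n+1)^2$ this is the Du--Zhang exponent $\frac n{2(n+1)}$ up to $O(n^{-3/2})$. Interpolation between \cite{BKS} and \cite{DZ} gives a gain of order $\frac1n+\frac1p$ only, in place of $\frac1{\sqrt p}$. We do not determine the error terms in the two theorems exactly, and we do not treat the endpoint regularity.

\medskip
\noindent\textbf{Novelty of the paper.}
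By duality, \eqref{main} is a question about the eigenvalues of a weighted extension operator on a ball of radius $R$. Roughly speaking, we prove that decoupling for a cone in $\R^m$ is valid outside a subspace of relative dimension $R^{-m}$. The outline is the broad--narrow method of Bourgain and Guth \cite{BG}, as used by Du and Zhang \cite{DZ}. However, the usual pointwise dichotomy is of no use here. Transversal vector-valued waves may all be large at a point without interfering, and their partial overlaps are described by operators that do not commute.

Our substitute is Lemma~\ref{l:key}. We measure how far a vector-valued wave spreads in a given direction by a multiscale conditional entropy. As $R\to\infty$ these entropies become quadratic forms, and the associated operators commute. Their joint spectral decomposition separates the narrow parts from a broad part of small rank. The bound for that rank combines the quantum Loomis--Whitney inequality \cite{CL,BSW} with Guth's scale-by-scale proof \cite{Guth} of the multilinear Kakeya theorem. The approximate linearity that we use is akin to that of the Kalton--Peck map \cite{KP}.

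\subsection{Pointwise convergence}
\begin{corollary}
Let $1<\beta<\infty$, and let $s$ exceed the upper bound for $s_n(p)$ in Theorem~\ref{t:wave}. If $(f_j)_j$ is orthonormal in $H^s(\R^n)$ and $\lambda\in\ell^\beta$, then
\[
\lim_{t\to0}\sum_j\lambda_j|U_tf_j(x)|^2=\sum_j\lambda_j|f_j(x)|^2\quad\text{for almost every }x.
\]
The same holds for $e^{it\Delta}$, with the range and the upper bound of Theorem~\ref{t:sch}.
\end{corollary}

Indeed, \eqref{main} gives convergence for each $f_j$ by density, and it makes the maximal function of the tail of the series small in $L^\beta_{\rm loc}$; compare \cite{BLN}.

\subsection*{Organization of the paper}
Section~\ref{s:nec} contains the lower bounds. Section~\ref{s:red} reduces the upper bounds to weights that do not concentrate on planks. Section~\ref{s:further} reduces this case to an eigenvalue count, which is proved in Section~\ref{s:count}. The two lemmas used there are proved in Section~\ref{s:ent} and Appendix~\ref{app}.

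\subsection*{Notational conventions}
\begin{itemize}
\item $d=n+1$, and $\C^p$ is the Schatten class.
\item A \emph{weight} is a nonnegative integrable function. A weight on $\R^{n+1}$ is \emph{$n$-dimensional at scale $R$} if $\mu(B(z,\rho))\le\rho^n$ for all $z$ and $1\le\rho\le R$.
\item $A\lessapprox B$ means $A\le C_\e R^{C\e}B$, where $\e>0$ is arbitrarily small and $C$ depends only on $n,p$.
\item $\chi(z)=c(1+|z|)^{-10d}$, with $\int_{\R^d}\chi=1$.
\end{itemize}

\section{Necessary conditions}\label{s:nec}

\begin{proposition}\label{p:nec}
For integers $2\le m\le n$ and $1\le k\le n$,
\[
2s_n(p)\ge1-\frac1m+\frac{n-m}p,\qquad 2s^{\rm Sch}_n(p)\ge1-\frac1{k+1}+\frac{n-k}p.
\]
\end{proposition}

For $m=\lceil\sqrt p\rceil$ we have $\frac1m+\frac mp\le\frac2{\sqrt p}+p^{-3/2}$. With $k=m-1$, and with the necessary condition of \cite{KKS}, this gives the lower bounds in Theorems~\ref{t:wave} and~\ref{t:sch}. (If $m>n$, the first term of the lower bound in Theorem~\ref{t:wave} is the larger one.)

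Now let $4<p<\frac{(n-1)(n+3)}{16}$. The choice $m=2$ gives $s_n(p)>\frac n{2p}$. An integer $m$ nearest to $\frac{n+1}4$ satisfies $p<m(\frac{n+1}2-m)$, which gives $s_n(p)>\frac12+\frac{n-1}{4p}$. This proves the second part of Corollary~\ref{c:conj}. The first part follows from Theorem~\ref{t:wave}.

\subsection{A weighted formulation}
We use null coordinates $z=(x,u,t)\in\R^{n-1}\times\R\times\R$, in which the original time direction is $(0,1,1)$. A neighbourhood of a piece of the light cone is
\[
\mathcal N_R=\{(\eta y,\eta,\eta|y|^2+\sigma):\ y\in[0,1)^{n-1},\ 1\le\eta\le2,\ |\sigma|\le R^{-1}\}.
\]
For a weight $\mu$, let $T_\mu F=\mu^{1/2}F$, acting on the $L^2$ functions with Fourier support in $\mathcal N_R$. For a weight $\nu$ on $\R^{k+1}$, define $T^{\rm Sch}_\nu$ in the same way from the set $\{(\xi,|\xi|^2+\sigma):\xi\in[0,1)^k,\ |\sigma|\le\frac1{2R}\}$. A \emph{graph weight} is supported in a ball of radius $O(R)$ and has integral $O(1)$ on every line in the time direction of the equation.

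\begin{lemma}\label{l:dual}
\textup{(i)} If \eqref{main} holds, then $\|T_\mu\|_{\C^{2p}}^2\lesssim R^{2s-1}$ for graph weights.

\textup{(ii)} If $\|T_\mu\|_{\C^{2p}}^{2p}\lessapprox R^{-\gamma}\|\mu\|_1$ for all weights that are $n$-dimensional at scale $R$, then $2s_n(p)\le1+(n-\gamma)/p$.

The same statements hold for the Schr\"odinger equation.
\end{lemma}

\begin{proof}
By duality \cite{FS}, \eqref{main} is equivalent to
$\|V^{1/2}U_t\langle D\rangle^{-s}\|^2_{\C^{2p}}\lesssim\|V\|_{L^p_xL^1_t}$ for $V\ge0$ on $\mathbb B^n\times(0,1)$. Restrict to frequencies of size $R$ and rescale them to size $1$. The left side becomes $R^{-2s}\|\mu^{1/2}E\|_{\C^{2p}}^2$, where $E$ is the extension operator and $\mu$ is the rescaled $V$, normalized to have the same integrals in time.

Up to constants, $T_\mu T_\mu^*$ is an integral over $|\sigma|\lesssim R^{-1}$ of unitary conjugates of $\mu^{1/2}EE^*\mu^{1/2}$. This gives (i).

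For (ii), multiply $Ef$ by a spatial cutoff at scale $R$ with Fourier support in $B(0,c/R)$. By Plancherel's theorem in time, the product has squared $L^2$ norm $O(R\|f\|_2^2)$. After a finite partition of the frequencies and linear changes of variables, the hypothesis gives $\|\mu^{1/2}E\|^2_{\C^{2p}}\lessapprox R^{1-\gamma/p}\|\mu\|_1^{1/p}$ whenever the time integrals of $\mu$ are at most $1$. Now normalize $\|V\|_{L^p_xL^1_t}=1$, and split $V$ according to $1+\|V(x,\cdot)\|_1\sim2^k$. Each piece contributes $\lessapprox R^{1+(n-\gamma)/p-2s}$. The $k$th piece also has trace $O(R^C2^{-k(p-1)})$, so only $O(\log R)$ pieces matter. Sum over dyadic $R$, using Bessel's inequality for the low frequencies.
\end{proof}

\subsection{From the paraboloid to the cone}
\begin{lemma}\label{l:lift}
Let $1\le k\le n-1$, let $\nu$ be a weight on $\R^{k+1}$, and write $x=(x',x'')$ with $x'\in\R^k$. If $\mu(x,u,t)=\nu(x',t)\one_{|(x'',u)|\le R}$, then
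\[
\|T_\mu\|_{\C^{2p}}^{2p}\gtrsim R^{n-1-k}\|T_\nu^{\rm Sch}\|_{\C^{2p}}^{2p}.
\]
\end{lemma}

\begin{proof}
Let $G_j$ be orthonormal eigenfunctions of $(T_\nu^{\rm Sch})^*T_\nu^{\rm Sch}$. Take $\|\phi\|_2=1$ with $\widehat\phi\ge0$ supported in $[0,c]^{n-k}$, $c$ small. The functions
\[
F_{j,y''}=R^{-(n-k)/2}\phi\big((x'',u)/R\big)\,e^{i(x''\cdot y''+u+t|y''|^2)}G_j(x',t),\qquad y''\in(R^{-1}\Z\cap[0,\tfrac12])^{n-1-k},
\]
are orthonormal and have Fourier support in $\mathcal N_R$. Moreover $\|T_\mu F_{j,y''}\|_2\gtrsim\|T_\nu^{\rm Sch}G_j\|_2$. It remains to use $\|T_\mu\|_{\C^{2p}}^{2p}\ge\sum\|T_\mu F_{j,y''}\|_2^{2p}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:nec}}
The local $L^2$ Schr\"odinger maximal estimate on $\R^k$ fails for $s<\frac k{2(k+1)}$ \cite{Bou,DK}. Linearize the supremum, rescale, and localize to one cube of side $R$. This gives, for arbitrarily large $R$, a graph weight $\nu$ with $\|T^{\rm Sch}_\nu\|^2\ge R^{-\frac1{k+1}-\e}$. The weight $\mu$ of Lemma~\ref{l:lift} has integral $O(1)$ on lines in the direction $(0,1,1)$. So Lemma~\ref{l:dual}(i) gives the first inequality, with $m=k+1$. For the second, omit the variable $u$ in Lemma~\ref{l:lift}. There are then $\sim R^{n-k}$ choices of $y''$. \qed

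\section{Localization and reductions}\label{s:red}

Let $C_0$ be a large absolute constant, and put $\gamma_p=2\sqrt p-C_0p^{1/4}$.

\begin{proposition}\label{p:weight}
If $\mu$ is $n$-dimensional at scale $R$, then
$\|T_\mu\|_{\C^{2p}}^{2p}\lessapprox R^{-\min\{\frac{n+1}2,\gamma_p\}}\|\mu\|_1$.
\end{proposition}

By Lemma~\ref{l:dual}(ii), this gives the upper bound in Theorem~\ref{t:wave}. For Theorem~\ref{t:sch}, lift an $n$-dimensional weight $\nu$ to $\R^{N+1}$ by Lemma~\ref{l:lift}, with $N>n+4\sqrt p$. Up to a constant the lift is $N$-dimensional, and its mass is $\sim R^{N-n}\|\nu\|_1$. Hence $\|T^{\rm Sch}_\nu\|_{\C^{2p}}^{2p}\lessapprox R^{1-\gamma_p}\|\nu\|_1$, and Lemma~\ref{l:dual}(ii) applies again.

We always have $\|T_\mu\|\lesssim1$ and $\|T_\mu\|_{\C^2}^2\lesssim\|\mu\|_1$, so there is nothing to prove if $\gamma_p\le0$. We may therefore assume $p\ge10^4$. We set
\[
J=\lfloor\sqrt p\rfloor .
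\]

\subsection{Caps and planks}
An \emph{$r$-cap} is a dyadic cube $\tau\subset[0,1)^{n-1}$ of side $1/r$. Let $y_\tau$ be its lowest corner. Put
\begin{gather*}
\ell_y(z)=u+x\cdot y+t|y|^2,\qquad v(y)=(-2y,|y|^2,1),\\
\Lambda_\tau z=\big(r^{-1}(x+2ty_\tau),\ \ell_{y_\tau}(z),\ r^{-2}t\big).
\end{gather*}
Waves with frequency over $y$ travel in the direction $v(y)$. The map $\Lambda_\tau$ has determinant $r^{-d}$. The change of variables $z\mapsto\Lambda_\tau z$ turns the part of $\mathcal N_R$ over $\tau$ into $\mathcal N_{R/r^2}$.

A \emph{$\tau$-plank} is a translate of $\Lambda_\tau^{-1}B(0,1)$. It lies in a slab $\{|\ell_{y_\tau}-c|\le1\}$, and in a tube of radius $O(r)$ and length $O(r^2)$ in the direction $v(y_\tau)$. We write $\phi_\tau=r^{-d}\phi\circ\Lambda_\tau$ for a kernel $\phi$, and
\[
\tau^*=\{(\eta y,\eta,\eta|y|^2+\sigma):\ \dist(y,\tau)\le r^{-1},\ \tfrac12\le\eta\le4,\ |\sigma|\le4r^{-2}\}.
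\]

The heart of the paper is the following estimate.

\begin{proposition}\label{p:plank}
Suppose that, for every $r$-cap $\tau$ with $r\le R^{1/2}$, the weight $\mu$ has average $\lesssim\min\{1,R^{8/J}r^{-1}\}$ on every $\tau$-plank. Then $\|T_\mu\|_{\C^{2p}}^{2p}\lessapprox R^{-\gamma_p}\|\mu\|_1$.
\end{proposition}

In the rest of this section we deduce Proposition~\ref{p:weight} from it.

\subsection{A bilinear estimate}
Let $Q_1,Q_2\subset\R^{n-1}$ be unit cubes in a bounded region, with $\dist(Q_1,Q_2)\ge1$. Define $T_{i,\mu}$ like $T_\mu$, but with $y\in Q_i$. By a change of variables, Proposition~\ref{p:plank} applies to each $T_{i,\mu}$.

\begin{lemma}\label{l:bil}
If $\mu$ is $n$-dimensional at scale $R$, then $\|T_{1,\mu}^*T_{2,\mu}\|_{\C^p}^p\lessapprox R^{-\gamma_p}\|\mu\|_1$.
\end{lemma}

\begin{proof}
The operator is linear in $\mu$. Fix a dyadic $r\le R^{1/2}$ and a grid cube $B$ of side $r$. As long as some slab $S=\{|\ell_y-c|\le1\}$ with $y\in Q_1$ has $\mu(S\cap B)>R^{8/J}r^{n-1}$, remove $S\cap B$ from $\mu$. This happens $O(rR^{-8/J})$ times for each $B$. Let $\mu'$ be the sum of the parts removed, over all $B$ and $r$.

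Let $F$ be in the domain of $T_{2,\mu}$, and let $\phi_B$ be a cutoff for $B$ with Fourier support in $B(0,c/r)$. On the Fourier support of $\phi_BF$, the form $\zeta_n\zeta_{n+1}-\sum_{i<n}\zeta_i^2$ is $O(1/r)$. On a line in the direction $(y,1,|y|^2)$ through that support, the form is affine with slope $\gtrsim\dist(Q_1,Q_2)^2$. So the line meets the support in measure $O(1/r)$. Plancherel's theorem on the hyperplanes $\ell_y=c$ and the local constancy of $F$ give
\[
\int_{S\cap B}|F|^2\mu\lesssim r^{-1}\|\phi_BF\|_2^2 .
\]
Summing, $\|T_{2,\mu'}\|^2\lessapprox R^{-8/J}$. Hence $\|T_{1,\mu'}^*T_{2,\mu'}\|^p_{\C^p}\lessapprox R^{-4(p-1)/J}\|\mu\|_1$, which suffices.

Repeat this with $Q_1$ and $Q_2$ exchanged. A plank meets $O(r)$ cubes of side $r$, so the remaining weight satisfies the hypothesis of Proposition~\ref{p:plank} for both cubes. We finish by H\"older's inequality.
\end{proof}

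\subsection{Proof of Proposition~\ref{p:weight}}
We may assume that $R$ is a power of $4$. Apply the Whitney decomposition \cite{TVV} to $T_\mu^*T_\mu$. For each dyadic $r\le R^{1/2}$, it gives $O(1)$ direct sums of blocks indexed by pairs of $r$-caps $\tau,\tau'$ at distance $\sim1/r$. At $r=R^{1/2}$ the caps may touch or coincide, but there the estimate below is trivial.

Rescale a block by $\Lambda_\tau$. Put $\mu^\tau=\mu\circ\Lambda_\tau^{-1}$ and
\[
c_\tau(z)=R^{-1}+\max_{1\le\rho\le R/r^2}\rho^{-n}\mu^\tau(B(z,2\rho)),
\]
with $\rho$ dyadic. The part of $\mu^\tau$ on $\{c_\tau\sim c\}$ is $O(c)$ times a weight that is $n$-dimensional at scale $R/r^2$. By Lemma~\ref{l:bil}, the $p$th power of the $\C^p$ norm of the block is $\lessapprox(R/r^2)^{-\gamma_p}\int c_\tau^{p-1}\mu^\tau$. Since $\frac{p+1}2\ge\gamma_p$, it remains to show that
\begin{equation}\label{e:knapp}
\sum_\tau\int c_\tau^{p-1}\mu^\tau\lessapprox(r^{-n-1}+r^{-p-1})\|\mu\|_1 .
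\end{equation}

The term $R^{-1}$ is harmless. Fix $\rho$. Take a Schwartz function $\phi\ge\one_{B(0,4)}$ with Fourier support in $B(0,1)$, and put $\phi^\rho=\rho^{-d}\phi(\cdot/\rho)$. By Fubini's theorem, the contribution of $\rho$ is
\[
\lesssim r^{-d}\rho^{-1}\sum_\tau\|\rho\,\mu*\phi^\rho_\tau\|_p^p .
\]
Split $\mu$ into smooth pieces $\mu_h$ at frequency $\sim(\rho h)^{-1}$, with $1\lesssim h\le r$ dyadic. The last piece contains all lower frequencies. Then $\|\mu_h\|_\infty\lesssim(\rho h)^{-1}$ and $\|\mu_h\|_2^2\lesssim(\rho h)^{-1}\|\mu\|_1$. A frequency of $\mu_h$ lies in the Fourier support of $\phi^\rho_\tau$ only if $y_\tau$ is in a ball of radius $O(h/r)$, hence for $O(h^{n-1})$ caps. Therefore
\[
\rho^{-1}\sum_\tau\|\rho\,\mu_h*\phi^\rho_\tau\|_p^p\lesssim\rho\,h^{2-p}h^{n-1}\|\mu_h\|_2^2\lesssim h^{n-p}\|\mu\|_1 .
\]
This proves \eqref{e:knapp}. \qed

\section{Further reduction to an eigenvalue count}\label{s:further}

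We begin the proof of Proposition~\ref{p:plank}. After $\e$, we choose a large dyadic number $K$, and then a large power $M$ of $K$. We may assume that $R$ is a large power of $M^{2J}$. Put
\[
r_j=R^{j/(2J)}\quad(0\le j\le J),\qquad\kappa_*=4/J .
\]
From now on, $r$ is a power of $K$. For the unit cap put $\mu_\tau=(\mu+R^{-1})*\chi$. For any other $r$-cap put $\mu_\tau=\mu_{\hat\tau}*\chi_\tau$, where $\hat\tau\supset\tau$ is the $(r/K)$-cap. By hypothesis,
\begin{equation}\label{e:dens}
R^{-1}\le\mu_\tau\lesssim\min\{1,R^{8/J}r^{-1}\}.
\end{equation}

\subsection{Boxes and systems}
A \emph{box of level $j$} is a triple $\Box=(\tau,q,k)$, where $\tau$ is an $r_j$-cap, $q\subset\R^n$ is a dyadic cube of side $R/r_j$, and $k\in\Z$. Its tube is
\[
T_\Box=\{(a,kR)+t\,v(y_\tau):\ a\in q,\ 0\le t<R\}.
\]
For fixed $\tau$ these tubes tile $\R^d$. The \emph{children} of $\Box$ are the boxes $(\tau',q',k)$ of level $j+1$ with $\tau'\subset\tau$ and $q'\subset q$. Their tubes lie in $CT_\Box$. At level $J$ let $\cH_\Box=L^2(T_\Box)$. At the other levels let $\cH_\Box$ be the direct sum of the spaces of the children.

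For each level, choose a Schwartz kernel $\psi$, independent of $R$, such that $\widehat{\psi_\tau}$ is supported in $\tau^*\cap\{\frac23\le\eta\le3\}$. We require $\widehat{\psi_\tau}=1$ on the support of $\widehat{\psi_{\tau'}}$ for all $\tau'\subset\tau$ of the next level. At level $J$ we require it on the part of $\mathcal N_R$ over $\tau$.

A \emph{system of depth $j$} consists of dyadic numbers $\delta_j,\dots,\delta_J$ in the ranges given by \eqref{e:dens}, integers $m_j,\dots,m_{J-1}\in[3,n+1]$, and, for each box of level $i\ge j$, an orthogonal projection $P_\Box$ on $\cH_\Box$ and a set
\begin{equation}\label{e:Z}
Z_\Box\subset R^{(J-i+1)\e}T_\Box\cap\{\delta_i\le\mu_\tau<2\delta_i\}.
\end{equation}
It defines operators from $\cH_\Box$ to $L^2(\R^d)$. At level $J$ put $U_\Box f=\psi_\tau*f$, and then recursively
\[
V_\Box=\one_{Z_\Box}U_\Box P_\Box,\qquad U_\Box f=\sum_{\Box'\text{ child of }\Box}\psi_{\tau'}*V_{\Box'}f_{\Box'} .
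\]
For fixed $\tau$ the sets $Z_\Box$ have overlap $\lessapprox1$, and the sets $\tau^*$ have bounded overlap. So all these operators have norm $\lessapprox1$.

Set $\kappa_J=\alpha_J=0$ and, with $\log^+=\max\{\log,0\}$,
\begin{align}
\kappa_j&=\min\Big\{\kappa_*,\ \kappa_{j+1}+\frac2{m_j}\log_R^+\frac{\delta_j}{\delta_{j+1}}\Big\},\label{e:kappa}\\
\alpha_j&=\max\Big\{\alpha_{j+1},\ \max_{j<i\le J}\Big(\alpha_i+m_j\frac{i-j-7}J-4\Big)\Big\}.\label{e:alpha}
\end{align}
The system is \emph{good} if every box of level $i\ge j$ satisfies
\begin{equation}\label{e:good}
\|V_\Box f\|_2^2\lessapprox R^{-\kappa_i}\|f\|^2,\qquad\|V_\Box f\|_\infty^2\lessapprox R^{-\alpha_i}r_i^{-d}\|f\|^2 .
\end{equation}
Small values of $m_j$ improve the first bound, and large values improve the second.

\begin{proposition}\label{p:count}
Consider a good system of depth $j+1$, a box $\Box$ of level $j$, a number $\delta_j$, and a set $Z$ as in \eqref{e:Z}. For $3\le m\le n+1$, let $\kappa_j(m)$ be the value of \eqref{e:kappa} with $m_j=m$, and put $\lambda_m=R^{C\e-\kappa_j(m)}$ with $C=C(n,p)$ large. Then, for each $i>j$, the number of eigenvalues of $U_\Box^*\one_ZU_\Box$ above $\lambda_m$ is
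\[
\lessapprox r_j^{-d}\,|Z|\,R^{3-\alpha_i-m(i-j-7)/J}.
\]
There are none if $m=n+1$.
\end{proposition}

\subsection{Decomposition into good systems}
Let $F$ have Fourier support in $\mathcal N_R$. Split it sharply into its parts $F_\tau$ over the $r_J$-caps, and put $f_\Box=\one_{T_\Box}F_\tau$ at level $J$. The map $F\mapsto(f_\Box)$ is isometric, and $F=\sum_\Box\psi_\tau*U_\Box f_\Box$. We claim that, for each $j$, there are $\lessapprox1$ good systems of depth $j$, independent of $F$, with
\begin{equation}\label{e:decomp}
F=\sum_{\text{systems}}\ \sum_{\Box\text{ of level }j}\psi_\tau*V_\Box f_\Box+\text{error}.
\end{equation}
The error is $O(R^{-100}\|F\|_2)$ in both $L^2$ and $L^\infty$.

At every level, $U_\Box f$ decays rapidly outside the dilated tube in \eqref{e:Z}, and we put that part into the error. We split the dilated tube according to the value of $\delta_j$. For $j=J$ this proves the claim, with $P_\Box=I$.

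Suppose we have a good system of depth $j+1$. At level $j$ we have $U_\Box f=\psi_\tau*U_\Box f$. By \eqref{e:good} and the Cauchy--Schwarz inequality over the $(r_{j+1}/r_j)^{n-1}$ subcaps,
\begin{equation}\label{e:inherit}
\|U_\Box f\|_\infty^2\lessapprox R^{-\alpha_{j+1}}r_j^{-d}\|f\|^2 .
\end{equation}
Let $Z$ be one of the parts of the dilated tube. Let $P_3$ be the spectral projection of $U_\Box^*\one_ZU_\Box$ for $[0,\lambda_3]$, and $P_m$ the one for $(\lambda_{m-1},\lambda_m]$ when $4\le m\le n+1$. These sum to $I$. With $m_j=m$, the operator $\one_ZU_\Box P_m$ satisfies the first bound in \eqref{e:good}.

For $m=3$ we have $\alpha_j=\alpha_{j+1}$, so \eqref{e:inherit} gives the second bound. For $m\ge4$, Proposition~\ref{p:count} with $m-1$ bounds the rank of $P_m$. It gives, for all $i>j$,
\[
\int_Z\sup_{\|f\|=1}|U_\Box P_mf(z)|^2\,dz=\|\one_ZU_\Box P_m\|_{\C^2}^2\lessapprox r_j^{-d}|Z|R^{4-\alpha_i-m(i-j-7)/J}.
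\]
By Chebyshev's inequality and \eqref{e:inherit}, the second bound in \eqref{e:good} holds for all $m$ on a subset of $Z$ of measure at least $|Z|/2$. Take this subset as $Z_\Box$, with each choice $P_\Box=P_m$, and repeat the argument on the rest of $Z$. After $O(\log R)$ rounds the rest has measure at most $R^{-1}$. By \eqref{e:inherit} it then satisfies \eqref{e:good} with $m_j=3$ and $P_\Box=I$. Indexing the new systems by $\delta_j$, $m_j$ and the round proves the claim.

\subsection{Reduction from Proposition~\ref{p:plank} to Proposition~\ref{p:count}}
Use \eqref{e:decomp} with $j=0$, and let $T$ be the contribution of one system to $T_\mu$. By \eqref{e:good},
\[
\|T\|^2\lessapprox\delta_0R^{-\kappa_0}=:R^{-\kappa},\qquad\|T\|_{\C^2}^2\lessapprox R^{-\alpha_0}\|\mu\|_1 .
\]
Hence it suffices to prove
\begin{equation}\label{e:LP}
(p-1)\kappa+\alpha_0\ge\gamma_p-O(\e).
\end{equation}
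This is clear if $\kappa_0=\kappa_*$. Otherwise
\[
\kappa=\log_R\frac1{\delta_0}+\sum_{j<J}\frac2{m_j}\log^+_R\frac{\delta_j}{\delta_{j+1}} .
\]
Let $b_j=\max_{i\le j}m_i$. By \eqref{e:dens}, $\delta_j\lesssim R^{-(j-16)/(2J)}$. Since $2/b_j$ is nonincreasing, summation by parts gives
\[
\kappa\ge\frac1J\sum_{j=16}^{J-1}\frac1{b_j}-O(\e).
\]

Let $b_j'$ be the largest multiple of $\sqrt J$ that is at most $\min\{b_j,2J\}$. This sequence is constant on at most $2\sqrt J+1$ maximal intervals $[j,i)$. At the left end of such an interval $m_j\ge b_j'$, so \eqref{e:alpha} gives $\alpha_j\ge\alpha_i+b_j'(i-j)/J-18$. Thus
\[
\alpha_0\ge\frac1J\sum_{j=0}^{J-1}b_j'-18(2\sqrt J+1).
\]
Finally, $(p-1)/b_j+b_j'\ge2J-2\sqrt J$ for every $j$. Adding these estimates proves \eqref{e:LP} with an absolute constant $C_0$. \qed

\section{Proof of Proposition~\ref{p:count}}\label{s:count}

\subsection{Two lemmas}
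The first is a weighted form of lower-dimensional decoupling. Inequalities of this type were derived from refined decoupling by Carbery, Iliopoulou and Wang \cite{CIW}. Appendix~\ref{app} gives a proof of the version we need.

\begin{lemma}\label{l:dec}
For $\e>0$ there are arbitrarily large dyadic $K$ with the following property. Let $3\le m\le n+1$. Let $\tau$ range over $K$-caps within $d/K$ of an affine $(m-2)$-plane, and let $F_\tau\in L^2$ have Fourier support in $\tau^*$. Then, for bounded $w\ge0$,
\[
\int w^{2/m}\Big|\sum_\tau F_\tau\Big|^2\le K^\e\sum_\tau\int(w*\chi_\tau)^{2/m}|F_\tau|^2 .
\]
\end{lemma}

The second needs some terminology. A \emph{field} is a map $a$ from a finite set $Y\subset\Z^d$ to a finite-dimensional Hilbert space $H$, with the $\ell^2$ norm. For $A\subset Y$ its Gram operator is
\[
G_A=G_A(a)=\sum_{z\in A}a(z)a(z)^* .
\]
A \emph{ladder} is a chain $\cP_1,\cP_1',\dots,\cP_k,\cP_k'$ of partitions of $Y$, each refining the next. The pairs $(\cP_i,\cP_i')$ are its \emph{steps}. For $A\in\cP_i$, let $A'$ be the cell of $\cP_i'$ containing $A$. A \emph{majorant} of $a$ is a family of positive operators $\Gamma_B$, $B\in\cP_i'$, $1\le i\le k$, such that
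\[
G_A\le\Gamma_{A'}\quad(A\in\cP_1),\qquad\sum_{B\in\cP_{i-1}',\ B\subset A}\Gamma_B\le\Gamma_{A'}\quad(A\in\cP_i,\ i\ge2).
\]
Its \emph{cost} is $\sum_{B\in\cP'_k}\tr\Gamma_B$. A small cost means that the same vectors recur in the cells that are merged by the steps.

Let $\cQ_i$ be the partition of $Y$ by the cubes $M^i((\xi,t)+[0,1)^d)$, $(\xi,t)\in\Z^{d-1}\times\Z$. For $v=(v',1)$, form $\cQ_i^v$ by merging those cubes that lie in the same cube of side $M^{i+1}$ and have the same $\lfloor\xi-tv'\rfloor\in\Z^{d-1}$. Each cell of $\cQ_i^v$ consists of at most $M$ cubes along a line in the direction $v$. For integers $0\le2l\le L$, let
\begin{itemize}
\item $\mathcal L(v)$ be the ladder with steps $(\cQ_i,\cQ_i^v)$, $0\le i<L$;
\item $\mathcal L_0$ be the ladder with the single step $(\cQ_l,\cQ_{L-l})$.
\end{itemize}

\begin{lemma}\label{l:key}
Let $\e,c>0$, $m\le d$ and $M\ge M_0(d,\e,c)$. Fix $\alpha,\kappa\in\R$, $\varsigma>0$, and a finite family $(v_\omega)_{\omega\in\Omega}$ in $\R^{d-1}\times\{1\}$ with $|v_\omega|\le1/c$. Call $S\subset\Omega$ \emph{broad} if $|v_{\omega_1}\wedge\dots\wedge v_{\omega_m}|\ge c$ for some $\omega_1,\dots,\omega_m\in S$, and \emph{narrow} otherwise.

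Let $R$ be sufficiently large in terms of these data, and let $M^L\le R$. Let $a_\omega:Y\to H$ be fields with $\sum_\omega\|a_\omega\|^2\le1$, such that
\begin{enumerate}
\item[(a)] $a_\omega$ has a majorant on $\mathcal L(v_\omega)$ of cost at most $R^\kappa M^{-L}$;
\item[(b)] $a_\omega$ has a majorant on $\mathcal L_0$ of cost at most $R^{-\alpha}$;
\item[(c)] $\|G_Y(a_\omega)\|\le|Y|^{-1}R^{\alpha-m\kappa-\e}M^{2ml}$.
\end{enumerate}
For $z\in Y$, let $B(z)$ be a Hermitian $\Omega\times\Omega$ matrix of norm at most $1$, whose principal submatrix on each narrow set is negative semidefinite. Then
\[
\sum_{z\in Y}\sum_{\omega,\omega'}B_{\omega\omega'}(z)\langle a_\omega(z),a_{\omega'}(z)\rangle\le\varsigma .
\]
\end{lemma}

\subsection{Reduction to one step}
Let $\tau_0$ be the cap of $\Box$. For $f\in\cH_\Box$ and an $r$-cap $\tau\subset\tau_0$ with $r_j\le r\le r_{j+1}$, let $F_\tau$ be the part of the sum $U_\Box f$ that comes from children with $\tau'\subset\tau$. Define
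\[
\nu_{\tau_0}=\one_Z*\chi_{\tau_0},\qquad\nu_\tau=\nu_{\hat\tau}*\chi_\tau,\qquad\cE_\tau(f)=\int\nu_\tau^{2/m}|F_\tau|^2 .
\]
Let $\cE_r$ be the sum of $\cE_\tau$ over the $r$-caps. We have $\int\nu_\tau=|Z|$, $\nu_\tau\le1$, and
\[
\nu_\tau(z+z')\le(1+|\Lambda_\tau z'|)^{10d}\nu_\tau(z).
\]
Also $\nu_\tau\lesssim\mu_\tau/\delta_j$, because $\one_Z\le\mu_{\tau_0}/\delta_j$ and $\chi*\chi\lesssim\chi$. So local constancy and \eqref{e:good} give
\begin{equation}\label{e:ends}
\|\one_ZU_\Box f\|_2^2\lesssim\cE_{r_j}(f),\qquad\cE_{r_{j+1}}(f)\lessapprox\min\{1,\delta_{j+1}/\delta_j\}^{2/m}R^{-\kappa_{j+1}}\|f\|^2 .
\end{equation}

Fix $i>j$. We claim that, for $Mr\le r_{j+1}$ and each $r$-cap $\tau$,
\begin{equation}\label{e:step}
\cE_\tau(f)\le K^\e\sum_{Kr\text{-caps }\tau'\subset\tau}\cE_{\tau'}(f)+\sum_{Mr\text{-caps }\theta\subset\tau}\cE_\theta(f)+R^{C\e-\kappa_*}\|f\|^2
\end{equation}
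on a subspace of codimension
\begin{equation}\label{e:codim}
\lessapprox r^{-d}|Z|R^{3-\alpha_i-m(i-j-7)/J}.
\end{equation}
For $m=n+1$, Lemma~\ref{l:dec} gives \eqref{e:step} for all $f$.

This claim implies the proposition. There are $(r/r_j)^{n-1}$ caps for each $r$, so the intersection of all the subspaces has the required codimension. On it we iterate \eqref{e:step}, using $\cE_r\lesssim_M\cE_{r_{j+1}}$ once $Mr>r_{j+1}$. The loss is at most $(K^\e+2)^{\log_KR}\le R^{2\e}$. Then \eqref{e:ends} and the min--max principle apply.

To prove the claim, fix $\tau$ and change variables by $\Lambda_\tau$, keeping $L^2$ norms. Now $\tau$ is the unit cap, the $\theta$ are $M$-caps, and $\int\nu_\tau=r^{-d}|Z|$. Put $\rho_k=r_k/r$. Let $L$ and $l$ be the largest integers with $M^L\le\rho_J^2$ and $M^l\le\rho_i$.

\subsection{Construction of majorants}
Let $W_T(z)=(1+|z|/T)^{-N_0}$, where $N_0$ is large in terms of $n,p,\e$. Fix $\theta$, and a set $Y\subset\Z^d$ with $|Y|\le R^{C}$. Consider the quadratic forms
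\begin{equation}\label{e:pointform}
f\mapsto\int|F_\theta|^2W_1(\cdot-z),\qquad z\in Y.
\end{equation}
Majorants make sense for these forms, which take the place of $a(z)a(z)^*$.

\begin{lemma}\label{l:maj}
The forms \eqref{e:pointform} have a majorant on $\mathcal L(v(y_\theta))$ whose last forms sum to $\lessapprox M^{-L}\|f\|^2$. They have a majorant on $\mathcal L_0$ whose forms sum to $\lessapprox R^{2-\alpha_i}\|f\|^2$.
\end{lemma}

\begin{proof}
For a descendant $\Box'$ of $\Box$, let $f_{\Box'}$ be the vector to which $V_{\Box'}$ is applied when the definition of $U_\Box f$ is unwound. At each level $\sum\|f_{\Box'}\|^2\le\|f\|^2$. Let $w$ be a superposition of translates of $W_T$, with $T\ge\rho_k/M$. Local orthogonality of the caps, and the overlap bound for the sets $Z_{\Box'}$, give
\begin{equation}\label{e:orth}
\int\Big|\sum_{\Box'}\psi_{\tau'}*V_{\Box'}f_{\Box'}\Big|^2w\lessapprox\sum_{\Box'}\int|V_{\Box'}f_{\Box'}|^2\,\big(w*|\psi_{\tau'}(-\,\cdot)|\big)
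\end{equation}
for any family of descendants of level $k$.

\smallskip
\emph{The ladder $\mathcal L(v)$, $v=v(y_\theta)$.}
Let $\mathcal G_{j+1}=\{F_\theta\}$. For $j<k<J$, let $\mathcal G_{k+1}$ consist of the functions $U_{\Box'}P_{\Box'}f_{\Box'}$, where $\Box'$ is a descendant of level $k$ with cap in $\theta$. The Fourier support of $G\in\mathcal G_k$ satisfies $\dist(y,\theta)\le1/M$ and $|\sigma|\le4\rho_k^{-2}$. Put
\[
\Gamma^k_T(z)=T^{-1}\sum_{G\in\mathcal G_k}\int|G|^2W_T(\cdot-z).
\]

Suppose that $1\le T\le\rho_k^2/M$. Split $G$ smoothly into pieces with frequencies in cubes of side $1/T$. Since $\zeta\cdot v=\eta|y-y_\theta|^2+\sigma$, the quantity $\zeta\cdot v$ varies by $O(1/(MT))$ on the Fourier support of each piece. So the modulus of each piece is locally constant along $v$ at scale $MT$. Local orthogonality, used in both directions, gives
\[
\Gamma^k_T(z)\lesssim\widetilde\Gamma(z):=\int_\R(1+|\lambda|)^{-2N_0}\,\Gamma_T^k(z+\lambda MTv)\,d\lambda .
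\]
Take $T=M^h$. Then $\widetilde\Gamma$ is constant, up to a bounded factor, on each cell of $\cQ_h^v$. Choose one point in each such cell within a cube of side $MT$ centred at $z_0$. The projections along $v$ of the $T$-balls about these points have bounded overlap. Since $W_T*W_{MT}\lesssim T^dW_{MT}$, the sum of $\widetilde\Gamma$ over the points is $\lesssim\Gamma^k_{MT}(z_0)$. The constants in this paragraph do not depend on $M$.

When $T\le\rho_k^2<MT$ and $k<J$, inequality \eqref{e:orth} gives $\Gamma_T^k\lessapprox\Gamma_T^{k+1}$, and we continue with $\mathcal G_{k+1}$. Multiplying the forms $\widetilde\Gamma$ by the accumulated constants produces a majorant. There are at most $J$ changes of family, and the $L$ steps cost $C^L\le R^\e$ if $M$ is large. The last forms sum to $\lessapprox M^{-L}\sum_{\mathcal G_J}\|G\|_2^2\lessapprox M^{-L}\|f\|^2$.

\smallskip
\emph{The ladder $\mathcal L_0$.}
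Let $A$ be a cube of side $M^l$ inside a cube $Q$ of side $M^{L-l}$. The sum of \eqref{e:pointform} over $A$ is $\lesssim\int|F_\theta|^2W_{M^l}(\cdot-z_A)$, for any $z_A\in A$. Apply \eqref{e:orth} successively at the levels $j+1,\dots,i$. The resulting weights have integral $O(\rho_i^d)$. In the present coordinates, \eqref{e:good} reads $|V_{\Box'}f_{\Box'}|^2\lessapprox R^{-\alpha_i}\rho_i^{-d}\|f_{\Box'}\|^2$ at level $i$. The planks of $\Box'$ and of its ancestors fit in translates of $CT_{\Box'}$. So the sum over $A$ is
\[
\lessapprox R^{-\alpha_i}\sum_{\Box'\sim Q}\|f_{\Box'}\|^2+R^{C-\e N_0}\|f\|^2,
\]
where $\Box'\sim Q$ means that $\Box'$ has level $i$ and $\Lambda_\tau(R^{C\e}T_{\Box'})$ meets $R^\e Q$. This bound depends only on $Q$.

On $\Lambda_\tau T_{\Box'}$, the variables $u$ and $t$ range over intervals of length $O(R)$. The variable $x$ is within $O(R/(rr_i))\lesssim_MM^{L-l}$ of an affine function of $t$. Hence each $\Box'$ is related to $\lessapprox R^2$ cubes $Q$. Summing over the cubes $Q$ that meet $Y$ proves the lemma.
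\end{proof}

\subsection{Proof of \eqref{e:step}}
Take a real Schwartz function $\phi$ with Fourier support in $B(0,M^{-2})$ and $\int\phi^2=1$. Then $\sum_{z\in\Z^d}\phi(\cdot-z)^2=1$. Put $g_{\theta,z}=\phi\,F_\theta(\cdot+z)$. Its Fourier support lies in a fixed compact subset of $(\tau')^*$, where $\tau'\supset\theta$ is the $K$-cap. Let $\mathcal K_\theta$ be the Hilbert space of functions with Fourier support in that subset, with norm $\|\langle\cdot\rangle^{5d}g\|_2$. On $\bigoplus_\theta\mathcal K_\theta$ define
\[
\mathcal B_z(g)=\int\nu_\tau(\cdot+z)^{2/m}\Big|\sum_\theta g_\theta\Big|^2-K^\e\sum_{\tau'}\int\nu_{\tau'}(\cdot+z)^{2/m}\Big|\sum_{\theta\subset\tau'}g_\theta\Big|^2 .
\]
Then
\[
\cE_\tau(f)-K^\e\sum_{\tau'}\cE_{\tau'}(f)=\sum_{z\in\Z^d}\mathcal B_z\big((g_{\theta,z})_\theta\big).
\]
Since $\nu_\tau\sim_M\nu_{\tau'}\sim_M\nu_\theta$, the form $\mathcal B_z$ has norm $\lesssim_M\nu_\tau(z)^{2/m}$.

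Take $c=c_nK^{-d}$ in Lemma~\ref{l:key}. If a set of points $y_\theta$ is not within $1/K$ of an affine $(m-2)$-plane, a greedy choice gives $m$ of them whose vectors $v(y_\theta)$ have wedge at least $c$. So, by Lemma~\ref{l:dec}, $\mathcal B_z(g)\le0$ whenever the set of $\theta$ with $g_\theta\ne0$ is narrow.

Let $Y=\{z\in\Z^d:\nu_\tau(z)^{2/m}\ge R^{-\kappa_*}\}$. Then
\begin{equation}\label{e:Y}
|Y|\lesssim R^{m\kappa_*/2}r^{-d}|Z| ,
\end{equation}
and the points outside $Y$ contribute $\lessapprox R^{-\kappa_*}\|f\|^2$ to the sum above. Put
\[
\Xi(f)=\sum_{z,\theta}\nu_\tau(z)^{2/m}\|\langle\cdot\rangle^{6d}g_{\theta,z}\|_2^2+R^{-\kappa_*}\|f\|^2\ \lesssim_M\ \sum_\theta\cE_\theta(f)+R^{-\kappa_*}\|f\|^2 .
\]
Suppose that \eqref{e:step} fails for each of $N$ orthonormal vectors $f_1,\dots,f_N$. Write $g^k_{\theta,z}$ for the corresponding functions, and $\Xi=\sum_k\Xi(f_k)\ge NR^{-\kappa_*}$. Then
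\begin{equation}\label{e:fail}
\sum_k\sum_{z\in Y}\mathcal B_z\big((g^k_{\theta,z})_\theta\big)\gtrsim_M\Xi .
\end{equation}
By the spectral theorem, it suffices to bound $N$ by \eqref{e:codim}.

The set $\{\|\langle\cdot\rangle^{6d}g\|_2\le1\}$ is compact in $\mathcal K_\theta$. So there are finite orthonormal sets $(e_{\theta,h})_h$ in $\mathcal K_\theta$, independent of $R$, such that \eqref{e:fail} persists when each $g^k_{\theta,z}$ is projected onto their span. Let $\Omega$ be the set of pairs $\omega=(\theta,h)$, with $v_\omega=v(y_\theta)$. Define
\[
a_\omega(z)=\Xi^{-1/2}\nu_\tau(z)^{1/m}\big(\langle g^k_{\theta,z},e_{\theta,h}\rangle\big)_{k=1}^N\in\mathbb C^N .
\]
Then $\sum\|a_\omega\|^2\le1$. For $b\in\mathbb C^N$, the number $|\langle a_\omega(z),b\rangle|^2$ is at most $C_M\Xi^{-1}$ times the form \eqref{e:pointform} at $f=\sum\overline{b_k}f_k$. So Lemma~\ref{l:maj} gives (a) and (b) of Lemma~\ref{l:key}, with
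\[
\kappa=\kappa_*+C\e,\qquad\alpha=\alpha_i-2-\kappa_*-C\e .
\]
Only finitely many values of $\alpha$ occur. Also $\|G_Y(a_\omega)\|\lessapprox\Xi^{-1}\le R^{\kappa_*}/N$.

If (c) held, we could apply Lemma~\ref{l:key} to the matrices of $C_M^{-1}\nu_\tau(z)^{-2/m}\mathcal B_z$. For small $\varsigma$ this contradicts \eqref{e:fail}. Therefore
\[
N\lessapprox|Y|\,R^{2-\alpha_i+(m+2)\kappa_*}\rho_i^{-2m}.
\]
Now $\rho_i^2\ge R^{(i-j-1)/J}$ and $\kappa_*=4/J\le\frac12$. Together with \eqref{e:Y}, this gives \eqref{e:codim}. \qed

\section{Proof of Lemma~\ref{l:key}}\label{s:ent}

\subsection{Conditional entropy is almost quadratic}
Let $\varphi(x)=-x\log x$. For a function $\sigma$ on $Y$ whose values are positive operators on $H$, and a partition $\cP$, put
\[
\sS_\cP(\sigma)=\sum_{A\in\cP}\tr\varphi\Big(\sum_{z\in A}\sigma(z)\Big).
\]
If the total trace is $1$, this is the von Neumann entropy of the quantum system $H$ together with the classical variable $A$. We use the basic properties of this entropy, including strong subadditivity \cite{LR}. In particular, the conditional entropy of a classical variable with $k$ values lies in $[0,\log k]$, and it decreases under further conditioning.

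For a ladder, put $h=\sum_i(\sS_{\cP_i}-\sS_{\cP_i'})$. This is homogeneous of degree one in $\sigma$. For a field $a$ we write $\sS_\cP(a)$ and $h(a)$ for the values at $\sigma=aa^*$. If the $i$th step merges at most $k_i$ cells at a time, then $0\le h(a)\le\|a\|^2\sum\log k_i$. Define the field
\[
D(a)(z)=\sum_i\big(\log G_{A_i'}-\log G_{A_i}\big)a(z),\qquad z\in A_i\in\cP_i .
\]
Logarithms and complex powers of Gram operators are taken on their ranges. The map $D$ is homogeneous over $\mathbb C$, and $\langle D(a),a\rangle=h(a)$. Since $x\mapsto\varphi(x^2)$ is $C^1$, the function $h$ is differentiable, with derivative $2\operatorname{Re}\langle D(a),\cdot\rangle$ at $a$.

\begin{lemma}\label{l:quad}
There is an absolute constant $C$ such that, for every ladder and all fields $a,b$,
\[
|\langle D(a),b\rangle-\langle a,D(b)\rangle|\le C\|a\|\|b\|,\qquad\|D(a)\|\le C\Big(1+\sum_i\log k_i\Big)\|a\| .
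\]
\end{lemma}

The point is that the first bound does not depend on the number of steps.

\begin{proof}
Put $I_\cP=\sS_\cP(\sigma)+\sS_\cP(\sigma')-\sS_\cP(\sigma+\sigma')$. This is the conditional entropy of a label that distinguishes $\sigma$ from $\sigma'$. So it is nonnegative, it increases as $\cP$ is coarsened, and it is at most
\[
I_*=\varphi(t)+\varphi(t')-\varphi(t+t'),
\]
where $t,t'$ are the total traces. Let $\cP_0$ be the partition into points. Telescoping gives
\[
0\le h(\sigma+\sigma')-h(\sigma)-h(\sigma')=\sum_i(I_{\cP_i'}-I_{\cP_i})\le I_*-I_{\cP_0}.
\]

Apply this to both sides of the identity $(a+b)(a+b)^*+(a-b)(a-b)^*=2aa^*+2bb^*$. For the right side, $I_*\le C\|a\|^{1/2}\|b\|^{3/2}$. For the left side, $I_*\le2(\|a\|^2+\|b\|^2)\log2$, and the subadditivity of $\tr\varphi$ gives
\[
I_*-I_{\cP_0}\le\sum_{z}\Big(2\varphi(|a|^2)+2\varphi(|b|^2)-\varphi(|a+b|^2)-\varphi(|a-b|^2)\Big).
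\]
The summand is symmetric in $a,b$ and homogeneous of degree two. It is $O(|b|^2\log(2/|b|))$ when $|b|\le|a|=1$. So it is at most $C|a|^{1/2}|b|^{3/2}$. By H\"older's inequality,
\[
|h(a+b)+h(a-b)-2h(a)-2h(b)|\le C\|a\|^{1/2}\|b\|^{3/2}.
\]

Let $\|a\|,\|b\|\le1$ and $g(t)=h(a+tb)-t^2h(b)$. The last inequality gives $|g(2t)-2g(t)+g(0)|\le Ct^{3/2}$ for $0<t\le\frac12$. Divide by $2t$ and sum over $t=2^{-k}$. We obtain $|g(1)-g(0)-g'(0)|\le C$, that is,
\[
|2\operatorname{Re}\langle D(a),b\rangle-h(a+b)+h(a)+h(b)|\le C .
\]
This proves the second bound. Exchanging $a$ and $b$, and replacing $b$ by $ib$, proves the first.
\end{proof}

\subsection{Commuting operators}
Suppose that Lemma~\ref{l:key} fails along a sequence $R\to\infty$. Here $Y,H,L,l,a_\omega,B$ depend on $R$, and the other data are fixed. All limits below are taken along a fixed nonprincipal ultrafilter. Let $\mathfrak H$ be the Hilbert space of bounded sequences of fields, with inner product $\lim\langle a,b\rangle$, modulo null sequences. Put $\Lambda=\lim\log_RM^L$ and $\ell=\lim\log_RM^l$.

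For each of our ladders, Lemma~\ref{l:quad} shows that $a\mapsto D(a)/\log R$ is bounded and, in the limit, symmetric. A symmetric map is automatically linear and respects null sequences. So we get bounded self-adjoint operators $\mathbf h_\omega$ from $\mathcal L(v_\omega)$, and $\mathbf h_0$ from $\mathcal L_0$. Their quadratic forms are $\lim h(a)/\log R$.

The map $D$ commutes with unitaries of $H$ and with unimodular functions on $Y$. By taking linear combinations, the operators $\mathbf h$ commute with all bounded sequences of operators on $H$, and with all bounded sequences of scalar functions on $Y$.

\begin{lemma}\label{l:comm}
The operators $\mathbf h_0$ and $\mathbf h_\omega$, $\omega\in\Omega$, commute with one another.
\end{lemma}

\begin{proof}
Let $D$ and $\widetilde D$ come from two of the ladders. If a partition $\cP$ refines $\widetilde\cP$, with cells $z\in A\subset\widetilde A$, then
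\[
\sum_z\langle\log G_A\,a(z),\log G_{\widetilde A}\,a(z)\rangle=\sum_{A\in\cP}\tr\big(\log G_{\widetilde A}\cdot G_A\log G_A\big)
\]
is real. The only pairs of partitions that need not be nested are $\cQ_i^v,\cQ_i^{\tilde v}$ with the same $i$. Expand $\langle D(a),\widetilde D(a)\rangle$ over pairs of steps. At most $L$ terms are not real, and each of them is $O(\log^2M)\|a\|^2$, by Lemma~\ref{l:quad} for a single step. Since $L\log^2M=o(\log^2R)$, the number $\langle\mathbf ha,\widetilde{\mathbf h}a\rangle$ is real for all $a\in\mathfrak H$. Hence $\widetilde{\mathbf h}\mathbf h$ is self-adjoint.
\end{proof}

\subsection{Majorants and spectra}
\begin{lemma}\label{l:spec}
Let $\|a\|\le1$. Suppose that $a$ has majorants of cost at most $R^{-x+o(1)}$ on the ladder that defines $\mathbf h$. Then the spectral measure of $a$ for $\mathbf h$ is supported in $[x,\infty)$.
\end{lemma}

\begin{proof}
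For $w\in\mathbb C$ and $A\in\cP_i$, put $C_A=G_{A'}^{-w}G_A^w$. Define
\[
a_w(z)=C_{A_k}\cdots C_{A_1}a(z),\qquad z\in A_i\in\cP_i .
\]
This is an entire function of $w$, bounded on vertical strips, with $a_0=a$.

First let $w=it$. The factors are applied from the finest partition to the coarsest. Applying $G_A^{\pm it}$ on a cell $A$ changes neither the Gram operator of $A$ nor that of any larger cell. Hence $\|a_{it}\|=\|a\|$, and $G_A(a_{it})$ is the conjugate of $G_A$ by the product of the later factors. The product rule now gives $\frac d{dt}a_{it}=-iD(a_{it})$. By Lemma~\ref{l:quad}, the map $D/\log R$ is Lipschitz on the unit ball up to an error $O(1/\log R)$. So the integral form of this equation passes to the limit, and the sequence $a_{it/\log R}$ represents $e^{-it\mathbf h}a$.

Next let $\operatorname{Re}w=\frac12$. Then $\sum_{A\subset A'}C_AC_A^*\le I$. So, for any operator $X$,
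\[
\sum_{A\subset A'}\tr(C_A^*X^*\Gamma_{A'}XC_A)\le\tr(X^*\Gamma_{A'}X).
\]
Use this and the definition of a majorant alternately, starting from the first step. We find that $\sum_z|C_{A_1}^*\cdots C_{A_k}^*a(z)|^2$ is at most the cost. Therefore $|\langle a_w,a\rangle|\le R^{-x/2+o(1)}$.

Let $g\in C_c^\infty((-\infty,x))$ and $\Phi(\zeta)=\int g(\lambda)e^{\zeta\lambda}\,d\lambda$. By Fourier inversion,
\[
\langle g(\mathbf h)a,a\rangle=\lim\frac1{2\pi i}\int_{\operatorname{Re}\zeta=0}\Phi(\zeta)\,\langle a_{\zeta/\log R},a\rangle\,d\zeta .
\]
Move the contour to $\operatorname{Re}\zeta=\frac12\log R$. There $|\Phi(\zeta)|\lesssim(1+|\zeta|)^{-2}R^{x'/2}$ for some $x'<x$. So the limit is zero.
\end{proof}

\subsection{The broad part vanishes}
Define the commuting projections
\[
\Pi_0=\one_{[\alpha,\infty)}(\mathbf h_0),\qquad\Pi_\omega=\one_{[\Lambda-\kappa,\infty)}(\mathbf h_\omega),\qquad\Pi_S=\Pi_0\prod_{\omega\in S}\Pi_\omega\prod_{\omega\notin S}(I-\Pi_\omega).
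\]
By (a), (b) and Lemma~\ref{l:spec},
\begin{equation}\label{e:split}
a_\omega=\sum_{S\ni\omega}\Pi_Sa_\omega .
\end{equation}
We show that $\Pi_Sa_\omega=0$ when $S$ is broad. Let $v_1,\dots,v_m$ be vectors indexed by $S$ with wedge at least $c$. For every field $b$ and every $i$,
\begin{equation}\label{e:LW}
\sum_{k=1}^m\big(\sS_{\cQ_i}(b)-\sS_{\cQ_i^{v_k}}(b)\big)\le\sS_{\cQ_i}(b)-\sS_{\cQ_{i+1}}(b)+C(d,c)\|b\|^2 .
\end{equation}
To see this, let $\|b\|=1$, and condition all entropies on the system $H$ and on the cell of $\cQ_{i+1}$. Complete $v_1,\dots,v_m$ to a basis by an orthonormal basis of their orthogonal complement. Let $X=(X_1,\dots,X_d)$ be the integer parts of the coordinates, in this basis, of the index of the cube in $\cQ_i$. The cube and $X$ determine each other up to $C(d,c)$ possibilities. So do the cell of $\cQ_i^{v_k}$ and $(X_h)_{h\ne k}$. Hence the $k$th term on the left of \eqref{e:LW} is at most $C(d,c)$ plus the entropy of $X_k$ given $(X_h)_{h\ne k}$. That entropy is at most the entropy of $X_k$ given $(X_h)_{h<k}$, and the chain rule gives \eqref{e:LW}.

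Sum \eqref{e:LW} over $0\le i<l$ and $L-l\le i<L$. Each of the other $L-2l$ steps of $\mathcal L(v_k)$ contributes at most $\|b\|^2\log M$ to its entropy. Also $C(d,c)L\le\frac\e4\log R$ if $M\ge M_0$. Adding the entropy of $\mathcal L_0$, we conclude that, for $b$ in the range of $\Pi_S$,
\begin{equation}\label{e:gain}
\lim\frac{\sS_{\cQ_0}(b)-\sS_{\{Y\}}(b)}{\log R}\ge\Big(\gamma-\frac\e4\Big)\|b\|^2,\qquad\gamma:=\alpha+m(2\ell-\kappa).
\end{equation}

Fix such a $b$, with $\|b\|\le1$. Put $t=|Y|^{-1}R^{\gamma-\e/2}$, and let $P$ be the spectral projection of $G_Y(b)$ for $[0,t]$. It acts on $H$, so $Pb$ is also in the range of $\Pi_S$. We have
\[
\sS_{\cQ_0}(Pb)\le\|Pb\|^2\log|Y|+1,\qquad\sS_{\{Y\}}(Pb)\ge\|Pb\|^2\log(1/t).
\]
Comparison with \eqref{e:gain} shows that $Pb=0$ in $\mathfrak H$. On the other hand, $I-P$ has rank at most $1/t$. So (c) gives $\|(I-P)a_\omega\|^2\le R^{-\e/2+o(1)}$. Hence $\langle a_\omega,b\rangle=0$, as we claimed.

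\subsection{Conclusion}
The projections $\Pi_S$ are mutually orthogonal, and they commute with multiplication by the functions $B_{\omega\omega'}$. By \eqref{e:split},
\[
\sum_{\omega,\omega'}\langle B_{\omega\omega'}a_\omega,a_{\omega'}\rangle_{\mathfrak H}=\sum_{S\text{ narrow}}\ \sum_{\omega,\omega'\in S}\langle B_{\omega\omega'}\Pi_Sa_\omega,\Pi_Sa_{\omega'}\rangle_{\mathfrak H}\le0 .
\]
But the left side is at least $\varsigma$, by the choice of the sequence. This contradiction proves Lemma~\ref{l:key}. \qed

\appendix
\section{Proof of Lemma~\ref{l:dec}}\label{app}

Put $q=m/2$ and $P=2m/(m-2)$, so that $P/2$ is conjugate to $q$. The theorem of Bourgain and Demeter for the truncated cone in $\R^m$ \cite[Theorem 1.2]{BD} states that
\begin{equation}\label{e:BD}
\Big\|\sum_\sigma F_\sigma\Big\|_P^2\le C_\e K_1^{\e/4}\sum_\sigma\|F_\sigma\|_P^2
\end{equation}
when the $F_\sigma$ have Fourier supports in the $O(K_1^{-2})$-neighbourhoods of boundedly overlapping sectors of aperture $O(1/K_1)$.

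The same holds in $\R^d$ for $K_1$-caps $\sigma$ within $O(1/K_1)$ of an affine $(m-2)$-plane. Indeed, after a translation and a rotation of $y=(y',y'')$, the plane is $y''=0$. Then $\eta|y|^2=\eta|y'|^2+O(K_1^{-2})$, and we apply \eqref{e:BD} for each fixed $x''$, followed by Minkowski's inequality.

Tile $\R^d$ by cubes $B$ of side $K_1^2$. Let $\phi_B\ge\one_B$ be Schwartz cutoffs with Fourier support in $B(0,cK_1^{-2})$. For $u\ge0$, H\"older's inequality, \eqref{e:BD} and duality give
\[
\int u\Big|\sum_\sigma F_\sigma\Big|^2\le C_\e K_1^{\e/4}\sum_{B,\sigma}\|u\|_{L^q(B)}\|\phi_BF_\sigma\|_P^2=C_\e K_1^{\e/4}\sum_\sigma\int u_\sigma|F_\sigma|^2 .
\]
Here $u_\sigma=\sum_B\|u\|_{L^q(B)}\phi_B^2\,g_{B,\sigma}$, with $g_{B,\sigma}\ge0$ and $\|g_{B,\sigma}\|_q=1$. Suppose that $W>0$ satisfies $W(z+z')\le(1+C|z'|/K_1^2)^{10d}W(z)$. Since $\sum_B\phi_B^2\lesssim1$, Jensen's inequality gives
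\begin{equation}\label{e:transport}
\int Wu_\sigma^q\lesssim\sum_B\|u\|_{L^q(B)}^q\sup(W\phi_B^2)\lesssim\int Wu^q,
\end{equation}
with constants independent of $K_1$.

Let $K=K_1^k$. Start from $u=w^{1/q}$ and iterate $k$ times, rescaling by $\Lambda_\sigma$ at each stage. We obtain weights $u_\tau$ with
\[
\int w^{1/q}\Big|\sum_\tau F_\tau\Big|^2\le C_\e^kK^{\e/4}\sum_\tau\int u_\tau|F_\tau|^2 .
\]
For $\tau\subset\sigma$ we have $\|\Lambda_\tau\Lambda_\sigma^{-1}\|\lesssim1$. So every translate of $(1+|\Lambda_\tau z|/K_1^2)^{-10d}$ is an admissible $W$ in \eqref{e:transport} at every stage. Hence $u_\tau^q*\chi_\tau\le C(K_1)C^k\,w*\chi_\tau$. Finally $|F_\tau|^2\lesssim|F_\tau|^2*\chi_\tau$, and $u_\tau*\chi_\tau\le(u_\tau^q*\chi_\tau)^{1/q}$. The total constant is at most $K^\e$ if we take $K_1$ large and then $k$ large. \qed

\end{document}
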